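\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lo}{L^{\circ}}
\newcommand{\Mo}{M^{\circ}}
\newcommand{\No}{N^{\circ}}
\newcommand{\Top}{{\textstyle\bigwedge}^{top}}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The strong Stone--von Neumann property via the Berezinian]
{The strong Stone--von Neumann property over finite fields via the Berezinian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the strong Stone--von Neumann theorem of Gurevich
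and Hadani, which identifies, canonically, the models of the Heisenberg
representation attached to oriented Lagrangians over a finite field of odd
characteristic. The canonical intertwining morphism is characterized as the
one that has the same determinant on even functions as on odd functions.
Multiplicativity and naturality follow at once, for Lagrangians in any
relative position, and the explicit formula is obtained by completing a
square. The quantization functor and its properties are recovered as
consequences.
\end{abstract}

\maketitle

\section{Introduction}

To quantize a symplectic vector space $V$ over a finite field, one usually
picks a Lagrangian subspace $L\subset V$ and forms a space of functions
$\cH_L$, which carries an irreducible representation of the Heisenberg group
$H(V)$. Different choices of $L$ give isomorphic representations, but the
isomorphisms are determined only up to scalars. Answering a question of
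Kazhdan, Gurevich and Hadani \cite{GH} showed that in odd characteristic these
scalars can be fixed coherently, provided that each Lagrangian is
\emph{oriented}, that is, replaced by a pair $\Lo=(L,o_L)$ with
$0\neq o_L\in\Top L$. They credit this use of orientations to Bernstein. The
purpose of the present paper is to deduce their theorem from the
multiplicativity of the determinant.

\subsection{Main results}

\subsubsection{The strong Stone--von Neumann theorem}

We give a new proof of the following statement, whose precise form is
Theorem \ref{main_thm}.

\begin{theorem}[Gurevich--Hadani]
The models $\cH_L$ are related by intertwining isomorphisms
$T_{\Mo,\Lo}:\cH_L\to\cH_M$, natural in $V$, such that
\[
T_{\No,\Mo}\circ T_{\Mo,\Lo}=T_{\No,\Lo}
\]
for all oriented Lagrangians $\No,\Mo,\Lo$.
\end{theorem}

\begin{remark}
Two proofs appear in \cite{GH}. The first evaluates the cocycle of a pairwise
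transversal triple as a Gauss sum, expresses its discriminant through the
orientations, and reaches the remaining triples with the help of auxiliary
Lagrangians. A further discriminant computation then gives the formula for a
general pair. The second proof uses perverse sheaves; for developments of that
method see \cite{LL,Ly}. Kamgarpour and Thomas \cite{KT} treat a larger class
of nilpotent groups by identifying the cocycle with the Weil index of the
Maslov index (cf.\ \cite{LV} and \cite[Appendix A]{FK}) and showing that the
latter is a coboundary. In the proof below no cocycle is computed, no quadratic
form is diagonalized, and general position plays no role.
\end{remark}

\subsubsection{Explicit formula and quantization functor}

We compute $T_{\Mo,\Lo}$ for every pair and find exactly the operator of
\cite{GH}. Consequently we recover the quantization functor, the canonical
model of the Weil representation, and the compatibilities with products,
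duality and reduction. We do not reconstruct the perverse sheaf that appears in
the second proof of \cite{GH}.

\subsection{Normalization by determinants}

Each model splits into even and odd functions,
$\cH_L=\cH_L^+\oplus\cH_L^-$, and every intertwining morphism $E$ respects this
splitting. Once coordinates are chosen, a non-zero $E$ has a
\emph{Berezinian}
\[
\Ber(E)=\det(E^+)/\det(E^-).
\]
Since $\dim\cH_L^+-\dim\cH_L^-=1$, we have $\Ber(cE)=c\Ber(E)$. So exactly one
intertwining morphism has Berezinian $1$, and such morphisms are closed under
composition. It remains to remove the dependence on coordinates. A change of
coordinates on $V/L$ alters the Berezinian by a Legendre symbol, and an
orientation of $L$ is what is needed to cancel that sign.

\begin{remark}
The ratio of the even and odd determinants is a known device for linearizing
the projective Weil representation on one fixed model. I take it from Cliff,
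McNeilly and Szechtman \cite{CMS}; see also \cite{CGS,La}, where the resulting
scalars are evaluated. These works are the closest in method to the present
one. What is added here is the application of the ratio to morphisms between
different models, the observation that orientations make it well defined
there, and the identification of the outcome with the system of \cite{GH}. The
other ingredients are classical: the Frobenius--Zolotarev lemma, and Weil's
relation between the Fourier transform and a character of second degree
\cite{W}. The link between Gauss sums and the determinant of the Fourier
transform goes back to Schur \cite{S}.
\end{remark}

\subsection{Structure of the paper}

Section \ref{pre_sec} recalls the Heisenberg representation and its models.
Section \ref{main_sec} states the main theorem and derives it from three short
lemmas. Section \ref{can_sec} draws the consequences for the quantization
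functor. The lemmas, together with the other auxiliary statements, are proved
in Appendix \ref{proofs_sec}.

\section{The Heisenberg representation}\label{pre_sec}

\subsection{The Heisenberg group}

Throughout, $q$ is odd, $\psi:\Fq\to\C^\times$ is a non-trivial additive
character, $\sigma$ is the Legendre character of $\Fq^\times$, and
\[
G=\sum_{z\in\Fq}\psi(\tfrac12z^2).
\]
Fix a symplectic space $(V,\omega)$ of dimension $2n$ over $\Fq$. Its
Heisenberg group is $H(V)=V\times\Fq$, with the law
\[
(v,z)\cdot(v',z')=(v+v',\,z+z'+\tfrac12\omega(v,v'))
\]
and the center $Z=0\times\Fq$. We write $v$ for $(v,0)$. In this way isotropic
subspaces of $V$ become subgroups of $H(V)$.

\subsection{Models}

For a Lagrangian $L\subset V$, let $\cH_L$ be the space of functions
$f:H(V)\to\C$ with
\[
f((0,z)\cdot l\cdot h)=\psi(z)f(h)\qquad(z\in\Fq,\ l\in L,\ h\in H(V)).
\]
The group $H(V)$ acts on it by right translations. A symplectic isomorphism
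$g:V\to V'$ induces isomorphisms $g^*:\cH_{gL}\to\cH_L$, where
$g^*f(v,z)=f(gv,z)$.

\begin{theorem}[Stone--von Neumann]\label{svn_thm}
The representations $\cH_L$ are irreducible and mutually isomorphic.
\end{theorem}

The standard argument is recalled in \S\ref{svn_pf}. By Schur's lemma,
$\Hom_{H(V)}(\cH_L,\cH_M)$ is a line whose non-zero elements are invertible.

\subsection{Averaging and parity}\label{parity_sub}

This line is spanned by the averaging morphism
\[
F_{M,L}f(h)=\sum_{m\in M/(M\cap L)}f(m\cdot h).
\]
Indeed, $F_{M,L}$ maps $\cH_L$ to $\cH_M$ and commutes with right
translations. It is non-zero, because $F_{M,L}f(0)=f(0)$ when $f$ is supported
on $Z\cdot L$.

The parity operator $Pf(v,z)=f(-v,z)$ acts on every model. The substitution
$m\mapsto-m$ shows that $F_{M,L}$ commutes with $P$. Hence \emph{every
intertwining morphism commutes with $P$}.

\section{Canonical intertwining morphisms}\label{main_sec}

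\subsection{The strong Stone--von Neumann property}

Write $OLag(V)$ for the set of oriented Lagrangians in $V$. On the exterior
powers of a symplectic space we use the bilinear pairing
\[
\langle u_1\wedge\dots\wedge u_r,\ v_1\wedge\dots\wedge v_r\rangle
=\det\big(\omega(u_i,v_j)\big),
\]
which for $r=0$ is the product of scalars. In the notation of \cite{GH} it is
$(-1)^{\binom r2}\omega_\wedge$.

Given $\Mo,\Lo\in OLag(V)$, put $I=M\cap L$ and $r=n-\dim I$. Choose
$0\neq\iota\in\Top I$, write $o_L=\iota\otimes o_{L/I}$ and
$o_M=\iota\otimes o_{M/I}$, and set
\begin{equation}\label{A_eq}
A_{\Mo,\Lo}=(G/q)^r\,\sigma\big(\langle o_{L/I},o_{M/I}\rangle\big).
\end{equation}
The pairing is taken in $I^\perp/I$. Another choice of $\iota$ multiplies it by
a square and so gives the same constant.

\begin{theorem}[The strong Stone--von Neumann property]\label{main_thm}
For all $V$ and all $\Mo,\Lo\in OLag(V)$ there are isomorphisms
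$T_{\Mo,\Lo}\in\Hom_{H(V)}(\cH_L,\cH_M)$ with the following properties.
\begin{enumerate}
\item \emph{Multiplicativity:}
$T_{\No,\Mo}\circ T_{\Mo,\Lo}=T_{\No,\Lo}$ for every triple.
\item \emph{Naturality:}
$T_{\Mo,\Lo}\circ g^*=g^*\circ T_{g\Mo,g\Lo}$ for every symplectic
isomorphism $g:V\to V'$.
\item \emph{Explicit formula:}
$T_{\Mo,\Lo}=A_{\Mo,\Lo}\cdot F_{M,L}$ for every pair.
\end{enumerate}
\end{theorem}

\subsection{The Berezinian}

Let $\cS$ be the space of complex functions on $\Fq^n$, and let $\cS^+$ and
$\cS^-$ be the subspaces of even and of odd functions. The map $x\mapsto-x$
fixes only the origin, so $\dim\cS^\pm=(q^n\pm1)/2$. For an invertible operator
$B$ on $\cS$ that preserves both subspaces, put
\[
\Ber(B)=\frac{\det(B|_{\cS^+})}{\det(B|_{\cS^-})}.
\]
Then
\begin{equation}\label{ber_eq}
\Ber(BB')=\Ber(B)\Ber(B'),\qquad
\Ber(cB)=c\Ber(B)\quad(c\in\C^\times).
\end{equation}

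\begin{lemma}\label{ber_lemma}
\begin{enumerate}
\item[(a)] The operator $D_\mu$ of multiplication by an even function
$\mu:\Fq^n\to\C^\times$ has Berezinian $\mu(0)$.
\item[(b)] For $\gamma\in GL_n(\Fq)$, the operator
$R_\gamma\varphi(x)=\varphi(\gamma x)$ has Berezinian $\sigma(\det\gamma)$.
\end{enumerate}
\end{lemma}

Both parts are checked in \S\ref{ber_pf}.

\subsection{A determinant proof of multiplicativity and naturality}

A \emph{frame} for a Lagrangian $L$ is a linear map $e:\Fq^n\to V$ that induces
an isomorphism onto $V/L$. We write $e_\wedge=e_1\wedge\dots\wedge e_n$, where
the $e_i$ are the images of the standard basis vectors. As $\omega$ pairs $L$
perfectly with $V/L$, we have $\langle o_L,e_\wedge\rangle\neq0$ for any
orientation $o_L$.

\begin{definition}
The \emph{chart} of $\Lo$ attached to a frame $e$ is the map
\[
C_{\Lo,e}:\cH_L\to\cS,\qquad
C_{\Lo,e}f(x)=\sigma\big(\langle o_L,e_\wedge\rangle\big)\,f(e(x)).
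\]
\end{definition}

A chart is an isomorphism, since the elements $e(x)$ represent each coset of
$Z\cdot L$ once. It carries $P$ to the operator
$\varphi(x)\mapsto\varphi(-x)$.

\begin{lemma}\label{chart_lemma}
Any two charts $C,C'$ of $\Lo$ satisfy $\Ber(C'C^{-1})=1$.
\end{lemma}

This is deduced from Lemma \ref{ber_lemma} in \S\ref{chart_pf}.

Now let $E:\cH_L\to\cH_M$ be a non-zero intertwining morphism, and let $C_L$
and $C_M$ be charts of $\Lo$ and $\Mo$. By \S\ref{parity_sub}, the operator
$C_MEC_L^{-1}$ preserves $\cS^\pm$. Its Berezinian is independent of the charts
by Lemma \ref{chart_lemma}, and is homogeneous of degree one in $E$ by
\eqref{ber_eq}. This justifies the following definition.

\begin{definition}\label{T_def}
$T_{\Mo,\Lo}$ is the unique non-zero element of $\Hom_{H(V)}(\cH_L,\cH_M)$
with
\[
\Ber\big(C_M\,T_{\Mo,\Lo}\,C_L^{-1}\big)=1.
\]
\end{definition}

\begin{proof}[Proof of Theorem \ref{main_thm}, parts (1) and (2)]
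The operator
\[
C_N\,T_{\No,\Mo}T_{\Mo,\Lo}\,C_L^{-1}
=\big(C_NT_{\No,\Mo}C_M^{-1}\big)\big(C_MT_{\Mo,\Lo}C_L^{-1}\big)
\]
has Berezinian $1$, so (1) holds by uniqueness.

Since $g$ preserves the symplectic forms,
$C_{\Lo,e}\circ g^*=C_{g\Lo,ge}$. Thus $C_Lg^*$ and $C_Mg^*$ are charts of
$g\Lo$ and $g\Mo$. In these charts the $H(V')$-intertwining morphism
$(g^*)^{-1}T_{\Mo,\Lo}\,g^*$ becomes $C_MT_{\Mo,\Lo}C_L^{-1}$, which has
Berezinian $1$. So (2) also holds by uniqueness.
\end{proof}

\subsection{The explicit formula}\label{formula_sub}

Let $n=s+r$, and write points of $\Fq^n$ as $(t,x)\in\Fq^s\times\Fq^r$. Define
the partial Fourier transform on $\cS$ by
\[
\Phi\varphi(t,x)=\sum_{y\in\Fq^r}\psi(x\cdot y)\,\varphi(t,y).
\]
It is invertible and preserves $\cS^\pm$.

\begin{lemma}\label{fourier_lemma}
$(G/q)^r\Ber(\Phi)=1$.
\end{lemma}

The computation is carried out in \S\ref{fourier_pf}.

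\begin{proof}[Proof of Theorem \ref{main_thm}, part (3)]
Let $I=M\cap L$ and $s=\dim I$. The form $\omega$ pairs $L/I$ perfectly with
$M/I$, so there are $l_1,\dots,l_r\in L$ and $m_1,\dots,m_r\in M$ with
$\omega(l_i,m_j)=\delta_{ij}$. These vectors span a symplectic subspace $U$,
and $I$ is a Lagrangian in $U^\perp$. Complete a basis $a_1,\dots,a_s$ of $I$
to a symplectic basis $a_i,b_i$ of $U^\perp$, with
$\omega(a_i,b_j)=\delta_{ij}$. Take $\iota=a_1\wedge\dots\wedge a_s$ and write
\[
o_L=\alpha\,\iota\wedge l_1\wedge\dots\wedge l_r,\qquad
o_M=\beta\,\iota\wedge m_1\wedge\dots\wedge m_r.
\]
Then $A_{\Mo,\Lo}=(G/q)^r\sigma(\alpha\beta)$.

Put $l(x)=\sum x_il_i$, and define $m(y)$ and $b(t)$ likewise. The maps
\[
e(t,y)=b(t)+m(y),\qquad e'(t,x)=b(t)-l(x)
\]
are frames for $L$ and $M$ respectively, with
$\langle o_L,e_\wedge\rangle=\alpha$ and
$\langle o_M,e'_\wedge\rangle=\beta$. In $H(V)$ we have
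\[
m(y)\cdot e'(t,x)=(0,x\cdot y)\cdot(-l(x))\cdot e(t,y),
\]
both sides being $(b(t)+m(y)-l(x),\,\frac12x\cdot y)$. Therefore
\[
F_{M,L}f(e'(t,x))=\sum_{y}\psi(x\cdot y)f(e(t,y))\qquad(f\in\cH_L),
\]
that is, $C_{\Mo,e'}F_{M,L}C_{\Lo,e}^{-1}=\sigma(\alpha\beta)\Phi$. Dividing
$F_{M,L}$ by the Berezinian of this operator and using Lemma
\ref{fourier_lemma}, we get
$T_{\Mo,\Lo}=(G/q)^r\sigma(\alpha\beta)F_{M,L}$.
\end{proof}

\begin{remark}
The vectors $b_i$ and $l_j+m_j$ span a Lagrangian transversal to both $L$ and
$M$. Hence $\{T_{\Mo,\Lo}\}$ is the only multiplicative system that is given by
formula (3) on transversal pairs. This is the characterization used in
\cite{GH}.
\end{remark}

\section{Canonical vector space}\label{can_sec}

This section is not part of the proof of Theorem \ref{main_thm}. It records,
following \cite{GH}, how the theorem yields the quantization functor.

\subsection{The quantization functor}

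Let $\cH(V)$ be the space of families $(f_{\Lo}\in\cH_L)_{\Lo\in OLag(V)}$ such
that $T_{\Mo,\Lo}f_{\Lo}=f_{\Mo}$ for all pairs. It carries an action $\pi$ of
$H(V)$. By multiplicativity, each evaluation map $\cH(V)\to\cH_L$,
$f\mapsto f_{\Lo}$, is an isomorphism of representations. By naturality, a
symplectic isomorphism $g:V\to V'$ gives a map
\[
\cH(g):\cH(V')\to\cH(V),\qquad(\cH(g)f)_{\Lo}=g^*f_{g\Lo},
\]
and $\cH$ becomes a contravariant functor. In particular,
$\rho_V(g)=\cH(g^{-1})$ is a linear representation of $Sp(V)$. The definitions
give $\rho_V(g)\pi(h)\rho_V(g)^{-1}=\pi(g(h))$, so this is a model of the Weil
representation.

\subsection{Properties of the functor}

\begin{proposition}\label{prop_prop}
The functor $\cH$ is equipped with the following natural structures.
\begin{enumerate}
\item An isomorphism $\cH(V_1\times V_2)\simeq\cH(V_1)\otimes\cH(V_2)$.
\item A non-degenerate pairing $\cH(\overline V)\times\cH(V)\to\C$, where
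$\overline V=(V,-\omega)$.
\item An isomorphism $\cH(V)^J\simeq\cH(J^\perp/J)$, for each isotropic
subspace $J\subset V$ with an orientation $0\neq o_J\in\Top J$.
\end{enumerate}
\end{proposition}

All three are read off from the explicit formula in \S\ref{prop_pf}.

\appendix

\section{Proofs of the auxiliary statements}\label{proofs_sec}

\subsection{Proof of Theorem \ref{svn_thm}}\label{svn_pf}

Decompose $\cH_L$, according to supports, into lines indexed by $V/L$. The
element $(v,z)$ permutes these lines by a translation, so its trace vanishes if
$v\notin L$. If $v\in L$, the trace is
$\psi(z)\sum_{w\in V/L}\psi(\omega(w,v))$. Thus the character of $\cH_L$ equals
$q^n\psi$ on $Z$ and zero elsewhere. It has norm one and does not depend on
$L$. \qed

\subsection{Proof of Lemma \ref{ber_lemma}}\label{ber_pf}

(a) Each pair $\{x,-x\}$ with $x\neq0$ contributes the eigenvalue $\mu(x)$ once
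to $\cS^+$ and once to $\cS^-$. The origin contributes $\mu(0)$ to $\cS^+$
only.

(b) We may assume $n\geq1$. The operator $R_\gamma$ is an automorphism of the
lattice of integer-valued functions in each of $\cS^\pm$, so both determinants
are $\pm1$. Their ratio therefore equals their product $\det R_\gamma$, which
is the sign of $\gamma$ as a permutation of $\Fq^n$.

That this sign is $\sigma(\det\gamma)$ is the Frobenius--Zolotarev lemma, whose
usual proof runs as follows. Transvections have odd order and generate
$SL_n(\Fq)$, so the sign is either trivial or equal to $\sigma\circ\det$. It is
not trivial: multiplication by a generator of $\mathbb{F}_{q^n}^\times$ acts on
$\mathbb{F}_{q^n}\simeq\Fq^n$ as a single cycle of even length $q^n-1$. \qed

\subsection{Proof of Lemma \ref{chart_lemma}}\label{chart_pf}

Let $C,C'$ come from the frames $e,e'$. We can write
$e'(x)=\lambda(x)+e(\gamma x)$, with $\gamma\in GL_n(\Fq)$ and
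$\lambda:\Fq^n\to L$ linear. Since $L$ is isotropic,
$\langle o_L,e'_\wedge\rangle=\det\gamma\cdot\langle o_L,e_\wedge\rangle$. For
$f\in\cH_L$ we have
\[
f(e'(x))=\mu(x)f(e(\gamma x)),\qquad
\mu(x)=\psi\big(-\tfrac12\omega(\lambda(x),e(\gamma x))\big).
\]
Hence $C'C^{-1}=\sigma(\det\gamma)\,D_\mu R_\gamma$. The function $\mu$ is even
and $\mu(0)=1$. By \eqref{ber_eq} and Lemma \ref{ber_lemma}, the Berezinian is
$\sigma(\det\gamma)^2=1$. \qed

\subsection{Proof of Lemma \ref{fourier_lemma}}\label{fourier_pf}

Let $D$ be multiplication by the function
$(t,x)\mapsto\psi(\frac12x\cdot x)$. Both $D$ and $\Phi$ act in the second
variable only, and $\Phi^{-1}$ has kernel $q^{-r}\psi(-x\cdot y)$. Completing
the square, we find that $\Phi D\Phi^{-1}$ has kernel
\[
q^{-r}\sum_{w\in\Fq^r}\psi\big(\tfrac12w\cdot w+(x-y)\cdot w\big)
=(G/q)^r\,\psi\big(-\tfrac12x\cdot x+x\cdot y-\tfrac12y\cdot y\big).
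\]
In other words,
\[
\Phi D\Phi^{-1}=(G/q)^r\,D^{-1}\Phi D^{-1}.
\]
Take Berezinians. Since $\Ber(D)=1$ by Lemma \ref{ber_lemma}(a), we obtain
$1=(G/q)^r\Ber(\Phi)$. \qed

\subsection{Proof of Proposition \ref{prop_prop}}\label{prop_pf}

In each case we define the structure on models, by a formula that commutes with
symplectic isomorphisms. What has to be checked is its compatibility with the
morphisms $T=A\cdot F$.

\subsubsection{Products}

Pull-back along the homomorphism $H(V_1)\times H(V_2)\to H(V_1\times V_2)$ that
adds the central coordinates identifies $\cH_{L_1\times L_2}$ with
$\cH_{L_1}\otimes\cH_{L_2}$. It turns the averaging morphism into
$F_{M_1,L_1}\otimes F_{M_2,L_2}$. Orient $L_1\times L_2$ by
$o_{L_1}\wedge o_{L_2}$, and $M_1\times M_2$ likewise. In \eqref{A_eq} the
integers $r$ add and the determinant is block diagonal. The sign caused by
reordering the exterior factors is the same for $L$ and for $M$, so it cancels.
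Hence the constants $A$ multiply.

\subsubsection{Duality}

We use the standard identities $|G|^2=q$ and $\overline G=\sigma(-1)G$. Give
$\cH_L$ the Hermitian product
$(f,f')=\sum_{v\in V/L}f(v)\overline{f'(v)}$. In the charts of
\S\ref{formula_sub}, the morphism $T_{\Mo,\Lo}$ is $(G/q)^r\Phi$, so it is
unitary. Next, $f^\dagger(v,z)=\overline{f(v,-z)}$ defines an antilinear
bijection $\cH_L(\overline V)\to\cH_L(V)$ that commutes with averaging.
Replacing $\omega$ by $-\omega$ turns $A$ into $\sigma(-1)^rA=\overline A$, so
this bijection commutes with the morphisms $T$. The required pairing is
$(f_1,f_2)\mapsto(f_2,f_1^\dagger)$.

\subsubsection{Reduction}

For $\Lo\in OLag(J^\perp/J)$, let $\widetilde L\subset J^\perp$ be the preimage
of $L$, oriented by $o_J\otimes o_L$. For $f\in\cH_{\widetilde L}$ and
$j\in J$ we have $f(v\cdot j)=\psi(\omega(v,j))f(v)$. So $f$ is $J$-invariant
exactly when it is supported on $J^\perp\times\Fq$. Such functions descend to
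$H(J^\perp/J)$, which gives $(\cH_{\widetilde L})^J\simeq\cH_L$. For a second
oriented Lagrangian $\Mo$, the quotients of $\widetilde L$ and $\widetilde M$
by their intersection are those of $L$ and $M$. They receive the same
orientations if the intersection is oriented by $o_J\otimes\iota$. Hence the
averaging morphisms correspond and the constants \eqref{A_eq} agree. \qed

\end{document}
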